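\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\fC}{\mathscr C}
\newcommand{\fA}{\mathscr A}
\newcommand{\fQ}{\mathscr Q}
\newcommand{\Pro}{\mathscr P}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\typ}{typ}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Projective homomorphisms of canonical clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodirsky, Pinsker, and Pongr\'acz proved that a closed clone of canonical functions over a homogeneous structure in a finite relational language, containing the automorphisms of that structure, has a continuous homomorphism to the projections as soon as it has any. We give a short proof from the definitions, in which the earlier compactness arguments are replaced by the stabilisation of descending chains of subsets of a finite set. We also show that the theorem fails for $\omega$-categorical structures in infinite languages.
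\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

A \emph{function clone} on a set $D$ is a family of operations $D^n\to D$, $n\geq 1$, that includes the projections and is stable under composition. It is \emph{closed} if it contains the pointwise limits of its members, with $D$ taken to be discrete. A permutation group on $D$ is \emph{oligomorphic} if it has finitely many orbits on $D^k$ for each $k\geq 1$, and a function clone is called oligomorphic if it contains such a group. A relational structure is \emph{homogeneous} if all isomorphisms between its finite substructures are restrictions of automorphisms. All structures below are countable. This is also the setting of~\cite{BPP}, where the proof under discussion exhausts the domain by a sequence of finite sets.

A \emph{clone homomorphism} is a map between clones which respects arities, projections, and composition. Let $\Pro$ be the clone of projections on $\{0,1\}$, and let $\pi^n_i$ be its $i$-th projection of arity $n$. Homomorphisms $\xi\colon\fC\to\Pro$ are called \emph{projective}. Such a $\xi$ is \emph{continuous} if for each $f\in\fC$ there is a finite set on which agreement with $f$ forces the value $\xi(f)$.

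By a theorem of Bodirsky and Pinsker~\cite{TopoBirk}, the polymorphism clone of an $\omega$-categorical structure has a continuous projective homomorphism exactly when every finite structure is primitively positively interpretable in that structure. This is a basic source of hardness in constraint satisfaction, and one would like to know whether the topology plays any role in it.

\begin{quest}[{\cite[Question~1.3]{BPP}}]\label{quest:main}
If a closed function clone has a projective homomorphism, must it have a continuous one?
\end{quest}

The main theorem of Bodirsky, Pinsker, and Pongr\'acz~\cite[Theorem~6.7]{BPP} gives a positive answer for clones of canonical functions over homogeneous structures in finite relational languages. The purpose of this note is to simplify its proof.

\section{Results}
\label{sect:results}

In Section~\ref{sect:canonical} we prove the theorem, using no result from the literature. The proof shows that \emph{every} projective homomorphism of such a clone factors through the action of the clone on a finite set of orbits.

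We know of two earlier routes. The one in~\cite{BPP} first obtains, by compactness, a finite set of equations which holds in the action on orbits and is not satisfiable in $\Pro$. It then lifts these equations to the clone, modulo outer unary functions~\cite[Proposition~6.6]{BPP}. The lifting rests on a second compactness result, from~\cite{TopoBirk}, about a quotient of a space of tuples of self-embeddings.

The second route is the shortest earlier one known to us, and the closest to ours. Bodirsky and Pinsker use K\H{o}nig's lemma and an embedding into a product of finite spaces to show that functions modulo local equality up to an oligomorphic group form a compact space~\cite[Lemma~4]{Canonical}. They take an accumulation point in such a space and pass from convergent classes back to convergent functions. This yields the \emph{lift lemma}: functions $f,g$ which are locally equal up to the group satisfy $u\circ f=v\circ g$ for some $u,v$ in its closure (\cite[Lemma~3]{Canonical}; see also~\cite[Chapter~10]{Book}). Karl and Pinsker~\cite[Section~4]{KP} deduce that projective homomorphisms cannot separate $f$ from $g$. Their goal is an automatic continuity theorem over Ramsey structures, but this step does not need the Ramsey property, and the theorem of~\cite{BPP} follows from it.

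Thus the statement of Lemma~\ref{lem:main} below, and the idea of applying $\xi$ to the equation $u\circ f=v\circ g$, are not new. What we simplify is the construction of $u$ and $v$, which carries the difficulty in both routes. We choose automorphisms converging to $u$ and $v$ one after another, and no choice ever has to be revised. The device is the classical Mittag-Leffler argument for inverse systems. No sets of equations, quotient spaces, trees, or accumulation points occur, and no convergence has to be lifted.

Section~\ref{sect:infinite} is not needed for this proof. It shows that the assumption of a finite language cannot be weakened to $\omega$-categoricity. In particular, Question~\ref{quest:main} has a negative answer for closed oligomorphic clones, a case listed as open in~\cite{KP}.

\section{Canonical Function Clones}
\label{sect:canonical}

Functions are applied to tuples componentwise. The \emph{orbits} of a structure $\Delta$ are those of $\Aut(\Delta)$ on tuples.

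\begin{defn}
Let $\Delta$ be a structure with domain $D$. An operation $f\colon D^n\to D$ is \emph{canonical} with respect to $\Delta$ if, for all $k\geq 1$ and $t_1,\ldots,t_n\in D^k$, the orbits of $t_1,\ldots,t_n$ determine the orbit of $f(t_1,\ldots,t_n)$. In this case $f$ induces an $n$-ary operation $\xi^{\typ}_k(f)$ on the set of orbits of $k$-tuples.
\end{defn}

On a clone $\fC$ of canonical functions, $\xi_k^{\typ}$ is a clone homomorphism; its image is denoted by $\fC_k^{\typ}$. When $\Delta$ is homogeneous in a finite relational language, we fix any $m\geq 2$ which bounds the arities of its relations, and put $\xi_\infty^{\typ}:=\xi_m^{\typ}$ and $\fC_\infty^{\typ}:=\fC_m^{\typ}$.

\begin{lem}\label{lem:main}
Let $G$ be an oligomorphic permutation group on a countable set $D$, let $\fC\supseteq G$ be a closed function clone, and let $\xi\colon\fC\to\Pro$ be a homomorphism. Let $f,g\in\fC$ be $n$-ary, and suppose that on each finite subset of $D^n$ we have $\alpha\circ f=g$ for some $\alpha\in G$. Then $\xi(f)=\xi(g)$.
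\end{lem}

\begin{proof}
Write $D$ as a union of finite sets $D_1\subseteq D_2\subseteq\cdots$, and let the tuple $d_j$ list $D_j$. Put
\[
S_k:=\{(\alpha,\beta)\in G^2 \mid \alpha\circ f=\beta\circ g\text{ on }D_k^n\},
\qquad
R_{j,k}:=\{(\alpha(d_j),\beta(d_j))\mid(\alpha,\beta)\in S_k\}.
\]
The sets $S_k$ are non-empty and decrease with $k$. If $(\alpha,\beta)\in S_k$, then $(\gamma\alpha,\gamma\beta)\in S_k$ for all $\gamma\in G$. So $R_{j,k}$ is a union of orbits of $2|D_j|$-tuples. As there are finitely many such orbits, the chain $R_{j,1}\supseteq R_{j,2}\supseteq\cdots$ is constant from some index $k_j$ on. We may take $k_1<k_2<\cdots$.

Start with any $(\alpha_1,\beta_1)\in S_{k_1}$. Given $(\alpha_j,\beta_j)\in S_{k_j}$, the equality $R_{j,k_j}=R_{j,k_{j+1}}$ provides a pair $(\alpha_{j+1},\beta_{j+1})\in S_{k_{j+1}}$ which agrees with $(\alpha_j,\beta_j)$ on $D_j$. Hence the $\alpha_j$ and the $\beta_j$ converge to unary functions $u$ and $v$, which lie in $\fC$ because $\fC$ is closed. For each $x\in D^n$ we have $\alpha_j(f(x))=\beta_j(g(x))$ for all large $j$, so $u\circ f=v\circ g$. The only unary function in $\Pro$ is the identity, and therefore
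\[
\xi(f)=\xi(u\circ f)=\xi(v\circ g)=\xi(g).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Let $\Delta$ be a homogeneous structure in a finite relational language, and let $\fC\supseteq\Aut(\Delta)$ be a closed function clone whose members are canonical with respect to $\Delta$. Then every projective homomorphism $\xi$ of $\fC$ is continuous, and equals $\eta\circ\xi_\infty^{\typ}$ for a projective homomorphism $\eta$ of $\fC_\infty^{\typ}$. In particular, if $\fC$ has a projective homomorphism, then $\fC_\infty^{\typ}$ has one, and $\fC$ has a continuous one.
\end{thm}

\begin{proof}
The orbit of a tuple is determined by the atomic formulas it satisfies, so $\Aut(\Delta)$ is oligomorphic. Let $f,g\in\fC$ be $n$-ary with $\xi_\infty^{\typ}(f)=\xi_\infty^{\typ}(g)$. Then for all $x_1,\ldots,x_m\in D^n$, not necessarily distinct, the tuples $(f(x_1),\ldots,f(x_m))$ and $(g(x_1),\ldots,g(x_m))$ lie in the same orbit. Equality and all relations of $\Delta$ have arity at most $m$, so $f(x)\mapsto g(x)$ is a well-defined isomorphism between substructures of $\Delta$. Its finite restrictions extend to automorphisms, and Lemma~\ref{lem:main} gives $\xi(f)=\xi(g)$.

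Thus $\xi=\eta\circ\xi_\infty^{\typ}$ for a map $\eta\colon\fC_\infty^{\typ}\to\Pro$, which is a homomorphism because $\xi$ is one and $\xi_\infty^{\typ}$ is a surjective one. Finally, $\xi_\infty^{\typ}(f)$ can be read off by applying $f$ to fixed representatives of the finitely many orbits of $m$-tuples. So $\xi$ is continuous.
\end{proof}

\section{Infinite Languages}
\label{sect:infinite}

Closedness cannot be dropped from Question~\ref{quest:main}, by~\cite[Proposition~6.8]{BPP}. We now show that the finite language is essential in Theorem~\ref{thm:main}. As in~\cite[Proposition~4.3]{BPP}, we use an ultrafilter and a structure of the kind introduced by Cherlin and Hrushovski. The clone constructed there also has continuous projective homomorphisms. We exclude these by allowing each operation one exceptional arity, which the ultrafilter ignores. Let $\N=\{1,2,\ldots\}$.

\begin{prop}\label{prop:infinite}
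There are an $\omega$-categorical homogeneous relational structure $\Delta$ and a closed function clone $\fC\supseteq\Aut(\Delta)$ of canonical functions with respect to $\Delta$ such that $\fC$ has projective homomorphisms, all of which are discontinuous.
\end{prop}

\begin{proof}
\emph{An auxiliary clone.} Let $Y:=\{0,1\}^2$. Let $\fQ$ be the clone of those operations on $Y$ for which each of the two output bits copies a fixed bit of a fixed argument. Call $q\in\fQ$ \emph{diagonal} if both output bits copy the same input bit. Examples are $e_1(y):=(y_1,y_1)$ and $e_2(y):=(y_2,y_2)$. Let $\fA$ consist of the sequences $a=(a_n)_{n\in\N}$ of members of $\fQ$ of a common arity such that
\begin{itemize}
\item all $a_n$ are the same projection, or
\item all $a_n$, with at most one exception, are diagonal.
\end{itemize}
If $q$ is diagonal, then so is every $q(q_1,\ldots,q_k)$ with $q_1,\ldots,q_k\in\fQ$. Hence $\fA$ is a clone under termwise composition. For $a\in\fA$ and all but at most one $n$, the operation $a_n$ restricts to a projection on $\{(0,0),(1,1)\}$. Sending $a$ to the limit of these projections along a fixed non-principal ultrafilter on $\N$ defines a homomorphism $\fA\to\Pro$.

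\smallskip
\emph{The clone $\fC$.} Consider sets $B$ with colourings $c_n\colon B^n\to Y$, $n\in\N$, which take the value $(0,0)$ on all tuples with a repeated entry. We code each $c_n$ by two $n$-ary relations. The finite structures of this kind form a Fra\"{\i}ss\'e class, amalgamation being achieved by colouring all new tuples $(0,0)$. Let $\Delta$ be its limit, with domain $D$. Then $\Delta$ is homogeneous and embeds every countable structure of this kind~\cite[Section~6.1]{Hodges}. Each finite set carries only finitely many such structures, so $\Aut(\Delta)$ is oligomorphic and $\Delta$ is $\omega$-categorical.

Let $\fC$ consist of all $f\colon D^k\to D$, $k\geq 1$, with the following properties:
\begin{itemize}
\item for some non-empty $I\subseteq\{1,\ldots,k\}$, we have $f(x)=f(y)$ iff $x$ and $y$ agree on $I$;
\item for some $k$-ary $a\in\fA$, we have $c_n(f(t_1,\ldots,t_k))=a_n(c_n(t_1),\ldots,c_n(t_k))$ for all $n\in\N$ and $t_1,\ldots,t_k\in D^n$.
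\end{itemize}
Both properties are preserved by composition, so $\fC$ is a clone containing $\Aut(\Delta)$. Its members are canonical, since equalities and colours determine orbits. As each $c_n$ is onto, the sequence $\theta(f):=a$ is unique, and $\theta\colon\fC\to\fA$ is a homomorphism. Hence $\fC$ has a projective homomorphism. Moreover, $\fC$ is closed: the set $I$ and each $a_n$ are determined by finitely many values of $f$, and non-membership of a sequence in $\fA$ is witnessed by finitely many of its terms.

We need two observations.
\begin{enumerate}
\item Every $k$-ary $a\in\fA$ equals $\theta(f)$ for an injective $f\in\fC$. Indeed, colour each $n$-tuple of elements of $D^k$ by $a_n(c_n(t_1),\ldots,c_n(t_k))$, where $t_1,\ldots,t_k\in D^n$ are its coordinate tuples. If the tuple repeats an entry, then so do all $t_i$, and the colour is $(0,0)$. Let $f$ embed the resulting structure into $\Delta$.
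\item Let $f,g\in\fC$ be $k$-ary and injective, let $F\subseteq D^k$ be finite, and suppose that $\theta(f)_n=\theta(g)_n$ for all $n\leq|F|$. Then $\alpha\circ f=g$ on $F$ for some $\alpha\in\Aut(\Delta)$. Indeed, the bijection $f(x)\mapsto g(x)$, $x\in F$, preserves $c_n$ for $n\leq |F|$ by assumption, and for larger $n$ because all $n$-tuples over $F$ repeat an entry.
\end{enumerate}

\smallskip
\emph{Discontinuity.} Suppose that $\xi\colon\fC\to\Pro$ is a continuous homomorphism. By~(2) and Lemma~\ref{lem:main}, injective members of $\fC$ with the same image under $\theta$ have the same image under $\xi$. For $S\subseteq\N$, use~(1) to choose an injective binary $f_S\in\fC$ such that $\theta(f_S)_n(x,y)$ is $e_1(x)$ for $n\in S$, and $e_1(y)$ otherwise. Call $S$ \emph{large} if $\xi(f_S)=\pi^2_1$.

The functions $f_S(y,x)$ and $f_S(f_T(x,y),y)$ are injective, and have the same images under $\theta$ as $f_{\N\setminus S}$ and $f_{S\cap T}$, respectively. So exactly one of $S$ and $\N\setminus S$ is large, and $S\cap T$ is large iff both $S$ and $T$ are. In other words, the large sets form an ultrafilter.

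By continuity, there is a finite $F\subseteq D^2$ on which agreement with $f_\N$ forces the value $\pi^2_1$. By~(2), some $\alpha\circ f_{\{1,\ldots,|F|\}}$ with $\alpha\in\Aut(\Delta)$ agrees with $f_\N$ on $F$. Hence $\{1,\ldots,|F|\}$ is large, and so is some singleton $\{i\}$.

Using~(1), choose injective $h,w_1,w_2\in\fC$ with
\[
\theta(h)_i(x,y)=(x_1,y_1),\qquad \theta(h)_n(x,y)=e_1(x)\ \text{ for } n\neq i,\qquad \theta(w_s)_n=e_s\ \text{ for all } n.
\]
Then $\theta(w_1\circ h)=\theta(f_\N)$ and $\theta(w_2\circ h)=\theta(f_{\N\setminus\{i\}})$. The first equality gives $\xi(h)=\pi^2_1$, and the second gives $\xi(h)=\pi^2_2$, a contradiction.
\end{proof}

\section{Open Problems}
\label{sect:open}

Over a homogeneous structure in a finite relational language, continuity is automatic when the clone is canonical, by Theorem~\ref{thm:main}, and when the structure is Ramsey, by~\cite{KP}. We do not know whether one can do without both assumptions; compare~\cite[Question~7.4]{BPP}.

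\begin{quest}
Let $\Delta$ be homogeneous in a finite relational language. Are all projective homomorphisms of closed function clones containing $\Aut(\Delta)$ continuous?
\end{quest}

The proof of Proposition~\ref{prop:infinite} depends on the unary functions $w_1$ and $w_2$, which are not limits of invertible members of the clone.

\begin{quest}
Does Question~\ref{quest:main} have a positive answer for closed oligomorphic clones in which every unary function is a limit of invertible ones?
\end{quest}

\end{document}
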